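\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathrm T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\EF}{\mathcal{EF}}

\title{Stable hybrid transforms of the multicover filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
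\maketitle

\begin{abstract}
We determine which integral transforms of the Betti numbers of the multicover filtration are Lipschitz for the $1$-Wasserstein distance on the data, uniformly in the number of points. The integration is in the mass parameter $m$, and the resulting functions of the radius are compared in $L^1$. Among transforms with continuous kernels, only the hybrid transforms of the Euler characteristic can be bounded. In $\R^d$, a hybrid transform is Lipschitz if and only if the $d$-th derivative of its kernel is a measure that integrates $m^{\lceil d/2\rceil-1}(1-m)^{d-1}$. It is Lipschitz uniformly in $d$ if and only if its kernel is in the analytic Wiener algebra, and we compute the best constant exactly. In particular, the two-parameter persistent magnitude is Lipschitz with a constant independent of the dimension and of the size of the data. We deduce estimates at the parametric rate and an outlier-robust estimator of the Euler characteristic of a submanifold.
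\end{abstract}

\tableofcontents

\section{Introduction}
The Euler calculus of O.~Viro \cite{Vir88} and P.~Schapira \cite{Sch91} provides topological data analysis with descriptors that are cheap to compute and that make sense for any number of parameters. Its weak point is its sensitivity to noise \cite[Sec.~16]{CGR12}. V.~Lebovici \cite{Leb21} introduced \emph{hybrid transforms}, in which an Euler integral is followed by a Lebesgue integral, expecting the second integration to bring the stability that the first one lacks. He left the question of stability open.

Since then, Euler curves, Hilbert functions and their transforms have been controlled by Wasserstein distances between barcodes or between presentations \cite{OS21,DG23,HL24,KMM26}, and by perturbations of a fixed complex \cite{MB23,Geo25}. These estimates already hold before a kernel is applied. For point clouds, their constants grow with the size of the complex. On the negative side, N.~Berkouk \cite{Ber23} proved that no non-trivial additive invariant of persistence modules is continuous for the interleaving distance. So the interleaving stability theorems cannot be used directly.

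\medskip

In this article, we show that hybridization does create stability, and we find exactly when it does so for the \emph{multicover filtration} \cite{She12,EO21} of a finitely supported probability measure $\mu$ on $\R^d$:
\[
M_{r,m}(\mu)=\{y\in\R^d\,;\ \mu(B(y,r))\ge m\},\qquad r\ge0,\quad 0<m\le1 .
\]
This is a basic density-sensitive filtration of multi-parameter persistence, whose interleaving stability is due to A.~Blumberg and M.~Lesnick \cite{BL24}. Consider continuous kernels $\kappa_0,\dots,\kappa_{d-1}$ and the descriptor
\[
r\longmapsto\sum_{j=0}^{d-1}\int_0^1\kappa_j(m)\,\beta_j\big(M_{r,m}(\mu)\big)\dd m ,
\]
where the $\beta_j$ are the Betti numbers. We prove that it is Lipschitz from the $1$-Wasserstein distance to the $L^1$ distance \emph{if and only if}
\[
\kappa_j=(-1)^j\kappa_0\ \text{ for all }j
\qquad\text{and}\qquad
\int_{(0,1)}m^{\lceil d/2\rceil-1}(1-m)^{d-1}\dd\big|\kappa_0^{(d)}\big|<\infty .
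\]
Both halves of a hybrid transform are therefore forced: one has to take the Euler characteristic, and one has to smooth it. A Lipschitz bound for the Wasserstein distance covers at once displacements of the points, changes of the sample size and outliers.

The proof rests on a count of the critical spheres that pass through a given data point and enclose exactly $k$ others. We use the sampling method of K.~Clarkson and P.~Shor \cite{CS89}. The idea of extracting a single level from a counting identity comes from \cite{Cla93,GW01,WW01}. The critical spheres themselves are those of \cite{BE17,ENO21,RB24}. For polynomial kernels, our transforms are averages over subsamples, and their stability follows from the coupling argument of \cite{BGMP14,Cha15}.

\paragraph{Outline.}
\begin{itemize}[leftmargin=4em]
\item[Sec.~\ref{sec:prelim}.] We fix notation and state the two results on convex sets that we need.
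\item[Sec.~\ref{sec:def}.] We define the transforms, state the three main theorems, and apply them to the Euler-Laplace and Euler-Fourier transforms.
\item[Sec.~\ref{sec:index}.] We express the transforms and their derivatives as sums over critical spheres.
\item[Sec.~\ref{sec:fixed}.] We count critical spheres and classify the stable kernels in $\R^d$.
\item[Sec.~\ref{sec:free}.] We compute the dimension-free Lipschitz constant, and we treat the subdivision-Rips filtration of an arbitrary metric space.
\item[Sec.~\ref{sec:betti}.] We show that all other combinations of Betti numbers are unbounded.
\item[Sec.~\ref{sec:stat}.] We give applications to random samples and to topological inference.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\begin{enumerate}
\item Balls $B(y,r)$ are closed and Euclidean. We write $A\lesssim A'$ when $A\le CA'$ for a constant $C$ depending only on the dimension $d\ge1$. The norm of $L^1(0,\infty)$ is denoted by $\|\cdot\|_1$. Betti numbers are taken over a fixed field.
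\item A \emph{data set} is a probability measure $\mu=\sum_{i=1}^nw_i\delta_{x_i}$ with $w_i>0$. The $x_i$ need not be distinct, and $(x_1,\dots,x_n)$ is called the \emph{configuration}. We set $w(\sigma)=\sum_{i\in\sigma}w_i$. The $1$-Wasserstein distance is denoted by $W_1$.
\item A \emph{kernel} is a complex-valued $\kappa\in L^1(0,1)$. Its primitive is $K(m)=\int_0^m\kappa$.
\item A \emph{window} is a non-empty closed convex polyhedron $Z\subseteq\R^d$, for instance $\R^d$, a half-space or an affine subspace. Its interior and boundary are taken in $\R^d$.
\item For sets of indices $\alpha\subseteq\alpha'$, the \emph{interval} $[\alpha,\alpha']$ is $\{\sigma\,;\ \alpha\subseteq\sigma\subseteq\alpha'\}$.
\item We set $\Delta_hK(m)=K(m+h)-K(m)$ and $\Delta_\sigma=\prod_{i\in\sigma}\Delta_{w_i}$. Since $\mathrm{Id}+\Delta_h$ is a translation,
\begin{equation}\label{eq:interval}
\sum_{\sigma\in[\alpha,\alpha']}\Delta_\sigma K(0)=\Delta_\alpha K\big(w(\alpha'\setminus\alpha)\big).
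\end{equation}
\end{enumerate}

\subsection{Convex sets}
\begin{thm}[Collapsibility of nerves, \cite{Weg75}]\label{thm:wegner}
Let $C,C_1,\dots,C_n\subseteq\R^d$ be convex, with $C\neq\emptyset$. The family of all $\sigma$ such that $C\cap\bigcap_{i\in\sigma}C_i\ne\emptyset$, including $\sigma=\emptyset$, is a disjoint union of intervals $[\alpha,\alpha']$ with $|\alpha|\le d$.
\end{thm}

\begin{thm}[Upper bound theorem, \cite{McM70}]\label{thm:ubt}
An intersection of $N$ closed half-spaces of $\R^d$ has $\lesssim(1+N)^{\lfloor d/2\rfloor}$ faces.
\end{thm}

\subsection{Euler calculus}
The Euler integral is the linear form on the span of the indicator functions of compact semialgebraic sets given by $\int\one_A\dd\chi=\chi(A)$. The pushforward of such a function $\varphi$ by a linear form $\xi$ is $\xi_*\varphi(t)=\int_{\xi^{-1}(t)}\varphi\dd\chi$. The hybrid transform of \cite{Leb21} with kernel $\kappa$ is $\xi\mapsto\int\kappa(t)\,\xi_*\varphi(t)\dd t$.

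Let $f=\sum_iw_i\one_{C_i}$ with $C_i$ closed balls. Let $H$ be any function, and let $C$ be either a ball, or a window if $H(0)=0$. By \eqref{eq:interval}, we have $H(f)=\sum_\sigma\Delta_\sigma H(0)\prod_{i\in\sigma}\one_{C_i}$. Hence
\begin{equation}\label{eq:nerve}
\int_CH(f)\dd\chi=\sum_{\sigma\,:\ C\cap\bigcap_{i\in\sigma}C_i\neq\emptyset}\Delta_\sigma H(0)
=\sum_{[\alpha,\alpha']}\Delta_\alpha H\big(w(\alpha'\setminus\alpha)\big),
\end{equation}
where the last sum runs over the intervals of Theorem~\ref{thm:wegner}. The sets $\alpha$ in this sum are pairwise distinct.

\section{Hybrid transforms of measures}\label{sec:def}
\subsection{General definition}
For a data set $\mu$, let $f_{\mu,r}(y)=\mu(B(y,r))=\sum_iw_i\one_{B(x_i,r)}(y)$.

\begin{defi}
The \emph{transform of $\mu$} with kernel $\kappa$ in the window $Z$ is the function of $r\ge0$ given by
\[
\T^Z_\kappa[\mu](r)=\int_0^1\kappa(m)\,\chi\big(Z\cap M_{r,m}(\mu)\big)\dd m=\int_ZK(f_{\mu,r})\dd\chi .
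\]
We omit $Z$ when $Z=\R^d$. We denote by $\Lambda_d(\kappa)\in[0,\infty]$ the least constant such that
\[
\big\|\T_\kappa[\mu]-\T_\kappa[\nu]\big\|_1\le\Lambda_d(\kappa)\,W_1(\mu,\nu)
\]
for all data sets $\mu,\nu$ in $\R^d$. The kernel is \emph{stable in $\R^d$} if $\Lambda_d(\kappa)<\infty$.
\end{defi}

Thus $\T^Z_\kappa[\mu](r)$ is the hybrid transform of the indicator function of $\{(y,m)\in Z\times\R\,;\ 0<m\le f_{\mu,r}(y)\}$, evaluated at the linear form $(y,m)\mapsto m$. When $Z$ ranges over half-spaces, resp.\ hyperplanes, we obtain the Euler characteristic transform, resp.\ the Radon transform, of $K(f_{\mu,r})$.

For $\sigma\neq\emptyset$, let $B_\sigma$ be the smallest ball with center in $Z$ that contains the points $x_i$, $i\in\sigma$. It is unique by strict convexity. Its radius
\[
R_\sigma=R\big((x_i)_{i\in\sigma}\big)=\min_{y\in Z}\max_{i\in\sigma}|y-x_i|
\]
is $1$-Lipschitz in each $x_i$. Equation \eqref{eq:nerve} reads
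\begin{equation}\label{eq:cech}
\T^Z_\kappa[\mu](r)=\sum_{\sigma\ne\emptyset}\Delta_\sigma K(0)\,\one_{\{R_\sigma\le r\}} .
\end{equation}

\begin{ex}[Polynomial kernels]\label{ex:poly}
Let $K(m)=m^j$ with $j\ge1$. Expanding $f_{\mu,r}^j$ gives
\begin{equation}\label{eq:moment}
\T^Z_\kappa[\mu](r)=\PP\big(R(X_1,\dots,X_j)\le r\big),
\end{equation}
where the $X_i$ are independent with law $\mu$. If the pairs $(X_i,Y_i)$ are independent optimal couplings of $\mu$ and $\nu$, we get
\begin{equation}\label{eq:coupling}
\big\|\T^Z_\kappa[\mu]-\T^Z_\kappa[\nu]\big\|_1\le\E\,|R(X_1,\dots,X_j)-R(Y_1,\dots,Y_j)|\le j\,W_1(\mu,\nu).
\end{equation}
\end{ex}

\subsection{Results}
Let $\omega_d(m)=m^{\lceil d/2\rceil-1}(1-m)^{d-1}$. If the distribution $\kappa^{(d)}$ is a Radon measure on $(0,1)$, we set
\[
[\kappa]_d=\int_{(0,1)}\omega_d\dd|\kappa^{(d)}| ,
\]
and otherwise $[\kappa]_d=\infty$.

\begin{thm}[Stable kernels in $\R^d$]\label{thm:fixed}
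A kernel is stable in $\R^d$ if and only if $[\kappa]_d<\infty$. More precisely,
\[
[\kappa]_d\ \lesssim\ \Lambda_d(\kappa)\ \lesssim\ [\kappa]_d+\|\kappa\|_{L^1(0,1)} .
\]
The upper bound also holds for the Lipschitz constant of $\T^Z_\kappa$, uniformly in the window $Z$.
\end{thm}

The \emph{analytic Wiener algebra} $A^+$ is the set of kernels that are almost everywhere equal to a series $\sum_{j\ge0}c_jm^j$ with $\sum_j|c_j|<\infty$.

\begin{thm}[Dimension-free stable kernels]\label{thm:free}
One has $\sup_d\Lambda_d(\kappa)<\infty$ if and only if $\kappa\in A^+$. In that case,
\[
\sup_d\Lambda_d(\kappa)=\frac12\sum_{j\ge1}|c_j| .
\]
\end{thm}

\begin{thm}[Necessity of the Euler characteristic]\label{thm:betti}
Let $\kappa_0,\dots,\kappa_{d-1}$ be continuous real functions on $[0,1]$, and let
\[
\mathrm S[\mu](r)=\sum_{j=0}^{d-1}\int_0^1\kappa_j(m)\,\beta_j\big(M_{r,m}(\mu)\big)\dd m .
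\]
If $\kappa_j\ne(-1)^j\kappa_0$ for some $j$, then $\|\mathrm S[\mu]-\mathrm S[\delta_0]\|_1$ is unbounded on the data sets supported in a fixed ball.
\end{thm}

Theorems~\ref{thm:fixed} and~\ref{thm:betti} together give the classification stated in the introduction.

\begin{ex}[Truncated powers]
Let $0<u<1$ and $s\ge0$. The kernel $(m-u)^s\one_{\{m>u\}}$ is stable in $\R^d$ exactly when $s\ge d-1$. In every dimension some bounded kernels are not stable. Hence the Euler characteristic surface $(r,m)\mapsto\chi(M_{r,m}(\mu))$ is not Lipschitz from $W_1$ to $L^1$, and the stability of its transforms is not inherited from it.
\end{ex}

\begin{ex}[Mean Euler curves]
For $K(m)=1-(1-m)^N$, formula \eqref{eq:moment} and inclusion-exclusion show that $\T_\kappa[\mu]$ is the expected Euler curve of the \v Cech filtration of $N$ independent points with law $\mu$. By Theorem~\ref{thm:fixed}, its best Lipschitz constant has order $N^{1+\lfloor d/2\rfloor}$ as $N\to\infty$.
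\end{ex}

\subsection{Euler-Laplace and Euler-Fourier transforms}
Let $\varphi_\mu(r,s)=\chi(M_{r,1-s}(\mu))$ for $r\ge0$ and $0\le s<1$, extended by zero to $\R^2$. The transforms $\EL[\varphi_\mu]$ and $\EF[\varphi_\mu]$ of \cite{Leb21} are given by $\xi\mapsto\int_\R e^{-zt}\xi_*\varphi_\mu(t)\dd t$, for $z=1$ and $z=\mathrm i$ respectively. The first is the two-parameter version of the persistent magnitude of \cite{GH21}.

\begin{cor}\label{cor:EL}
For all data sets $\mu,\nu$ in $\R^d$ and all $\xi=(a,b)$ with $a,b>0$,
\begin{align*}
\big|\EL[\varphi_\mu](\xi)-\EL[\varphi_\nu](\xi)\big|&\le\tfrac12\,ab\,W_1(\mu,\nu),\\
\big|\EF[\varphi_\mu](\xi)-\EF[\varphi_\nu](\xi)\big|&\le ab\,\min\big\{\tfrac12(e^b-1),\ C_d(1+b)^d\big\}\,W_1(\mu,\nu).
\end{align*}
\end{cor}
\begin{proof}
By \eqref{eq:nerve}, $\varphi_\mu$ is a finite linear combination of indicator functions of sets $[r_0,\infty)\times[s_0,s_1)$. The pushforward by $\xi$ of such a function is the indicator function of $[ar_0+bs_0,ar_0+bs_1)$. By linearity,
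\[
\int_\R e^{-zt}\xi_*\varphi_\mu(t)\dd t=b\int_\R e^{-zar}\dd\T_\kappa[\mu](r),\qquad\kappa(m)=e^{-zb(1-m)} ,
\]
where the step function $\T_\kappa[\mu]$ is extended by zero to $r<0$. The difference $\T_\kappa[\mu]-\T_\kappa[\nu]$ has compact support, so an integration by parts gives the bound $ab\,\Lambda_d(\kappa)W_1(\mu,\nu)$. We conclude with Theorems~\ref{thm:fixed} and~\ref{thm:free}.
\end{proof}

\begin{rk}
No information on $\varphi_\mu$ is lost. Indeed, the same computation shows that $\EL[\varphi_\mu](a,b)$ is $ab$ times the classical Laplace transform of $\varphi_\mu$.
\end{rk}

\section{Index-theoretic formulae}\label{sec:index}
Fix a window $Z$. A non-empty set of indices $\tau$ is \emph{critical} if $x_i\in\partial B_\tau$ for all $i\in\tau$. We write $J_\tau=\{i\,;\ x_i\in\Int B_\tau\}$.

For $\sigma\ne\emptyset$, let $\tau=\{i\in\sigma\,;\ x_i\in\partial B_\sigma\}$. Removing inactive constraints does not change the solution of a strictly convex problem, so $B_\tau=B_\sigma$. It follows that the intervals $[\tau,\tau\cup J_\tau]$, with $\tau$ critical, partition the non-empty sets of indices, and that $B_\sigma$ is constant on each of them. For $Z=\R^d$, this is the partition of \cite{BE17}. By \eqref{eq:interval} and \eqref{eq:cech},
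\[
\T^Z_\kappa[\mu](r)=\sum_{\tau\text{ critical}}\Delta_\tau K\big(w(J_\tau)\big)\,\one_{\{R_\tau\le r\}} .
\]

We call a configuration \emph{generic} if it has the following two properties.
\begin{enumerate}[label=(G\arabic*)]
\item Any $d+1$ or fewer of its points are affinely independent, and no $d+2$ lie on a sphere.
\item All the functions $R_\sigma$ are differentiable at this configuration, and $\nabla R_\sigma=\nabla R_{\sigma'}$ whenever $R_\sigma=R_{\sigma'}$.
\end{enumerate}
Almost every configuration is generic. For (G2), use Rademacher's theorem and the fact that the gradient of a Lipschitz function vanishes almost everywhere on its zero set.

Fix the weights, and let $\vartheta$ be a continuous compactly supported function with $|\vartheta|\le1$. By \eqref{eq:cech},
\[
F_\vartheta:=\int_0^\infty\vartheta(r)\,\T^Z_\kappa[\mu](r)\dd r=\sum_{\sigma\neq\emptyset}\Delta_\sigma K(0)\int_{R_\sigma}^\infty\vartheta
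\]
is a Lipschitz function of the configuration. We differentiate in $x_i$ at a generic configuration, and group the terms by intervals using (G2):
\begin{equation}\label{eq:grad}
\nabla_iF_\vartheta=-\sum_{\tau\ni i\text{ critical}}\vartheta(R_\tau)\,\Delta_\tau K\big(w(J_\tau)\big)\,\nabla_iR_\tau .
\end{equation}
This formula bounds the Lipschitz constant from both sides.

\begin{prop}\label{prop:upper}
Suppose that for every $n$, almost every configuration of $n$ points and every $i$, we have, with $h=1/n$,
\[
\sum_{\tau\ni i\text{ critical}}\big|\Delta_h^{|\tau|}K(h|J_\tau|)\big|\le\Lambda h .
\]
Then $\|\T^Z_\kappa[\mu]-\T^Z_\kappa[\nu]\|_1\le\Lambda W_1(\mu,\nu)$ for all data sets.
\end{prop}
\begin{proof}
For fixed supports, both sides are continuous in the weights, by \eqref{eq:cech}. We may thus assume that the weights are rational. Repeating points and using Birkhoff's theorem, we write $\mu=h\sum_i\delta_{x_i}$ and $\nu=h\sum_i\delta_{x_i'}$ with $W_1(\mu,\nu)=h\sum_i|x_i-x_i'|$. By \eqref{eq:grad}, $F_\vartheta$ is $\Lambda h$-Lipschitz in each point. It remains to take the supremum over $\vartheta$.
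\end{proof}

In the rest of this section, $Z=\R^d$. The center of $B_\sigma$ is then a convex combination of the points $x_i$, $i\in\sigma$, lying on $\partial B_\sigma$, and this property characterizes $B_\sigma$ among the enclosing balls.

\begin{lem}\label{lem:gradR}
Let $y=\sum_i\lambda_ix_i$ be such a combination. If $R_\sigma$ is positive and differentiable at the configuration, then $\nabla_iR_\sigma=\lambda_i(x_i-y)/R_\sigma$. Moreover, $R_\sigma$ is $\frac12$-Lipschitz in each point.
\end{lem}
\begin{proof}
For every configuration $x'$, we have $\sum_i\lambda_i|x_i'-\sum_j\lambda_jx_j'|^2\le R_\sigma(x')^2$, with equality at the given configuration. The gradients therefore agree there, which is the formula. The vectors $x_j-y$ with $\lambda_j>0$ have the same length, and $\sum_j\lambda_j(x_j-y)=0$. Hence $\lambda_i\le1-\lambda_i$, and $|\nabla_iR_\sigma|\le\frac12$ almost everywhere.
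\end{proof}

We say that $\tau$ is \emph{non-degenerate} if $|\tau|\ge2$, its points are affinely independent, their circumcenter $y_\tau$ in their affine hull has positive barycentric coordinates $\lambda^\tau_i$, and no other point of the configuration lies on $\partial B_\tau$. Such a set is critical.

\begin{prop}\label{prop:lower}
For every data set, every index $i$ and every unit vector $v$,
\[
\sum_{\tau\ni i\text{ non-degenerate}}\lambda_i^\tau\,\frac{|\langle x_i-y_\tau,v\rangle|}{R_\tau}\,\big|\Delta_\tau K\big(w(J_\tau)\big)\big|\le\Lambda_d(\kappa)\,w_i .
\]
\end{prop}
\begin{proof}
Under a small perturbation, a non-degenerate set remains so, $J_\tau$ is unchanged, and the corresponding term varies continuously. We may thus assume that the configuration is generic.

Let $\tau$ be non-degenerate, and let $\tau'$ be critical with $R_{\tau'}=R_\tau$. By (G2) and Lemma~\ref{lem:gradR}, $\nabla_jR_{\tau'}\ne0$ for all $j\in\tau$, so $\tau\subseteq\tau'$. The radii being equal, we get $B_{\tau'}=B_\tau$ and hence $\tau'=\tau$.

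We can therefore choose $\vartheta$ with any prescribed values of modulus one at the radii of the non-degenerate sets, and vanishing at the other critical radii. By \eqref{eq:grad}, a suitable choice makes the derivative of $F_\vartheta$ in $x_i$ along $v$ equal to the left-hand side. This derivative is at most $\Lambda_d(\kappa)w_i$, because moving $x_i$ by $\eps$ moves $\mu$ by at most $w_i\eps$.
\end{proof}

\section{Stability in a fixed dimension}\label{sec:fixed}
\subsection{Counting critical spheres}
The \emph{depth} of a critical set is $k(\tau)=|J_\tau|$, and its \emph{codepth} is $k^*(\tau)=n-|\tau|-k(\tau)$.

\begin{prop}\label{prop:count}
Let $Z$ be a window. The following holds for almost every configuration of $n$ points, every index $i$ and every integer $1\le\ell\le n$. Let either $\bar k=k$ and $A=(n/\ell)^{\lfloor d/2\rfloor}$, or $\bar k=k^*$ and $A=1$.
\begin{enumerate}
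\item For $0\le j\le d$, there are $\lesssim A\ell^j$ critical sets $\tau\ni i$ with $|\tau|=j+1$ and $\bar k(\tau)<\ell$.
\item For each integer $e<\ell$, there are $\lesssim A\ell^{d-1}$ critical sets $\tau\ni i$ with $|\tau|=d+1$ and $\bar k(\tau)=e$.
\end{enumerate}
\end{prop}

Assertion (ii) says that the largest critical sets cannot concentrate at one depth. It is the reason why $\kappa^{(d)}$ need only be a measure.

\begin{proof}
Translate so that $x_i=0$, and let $I$ be the set of the other $n-1$ indices. For $t\in\mathbb Z$, let $Z_t=\{y\,;\ y_d=t\}$. We assume (G1), and we assume that no circumcenter of $d+1$ of the points lies on $\partial Z$ or on one of the $Z_t$. This excludes a null set of configurations.

\emph{Step 1: basic sets.} For $l\in I$, consider the half-space
\[
H_l=\{y\,;\ |y-x_l|\le|y|\}=\{y\,;\ 2\langle x_l,y\rangle\ge|x_l|^2\}.
\]
Let $Y$ be a window. A set $\sigma\subseteq I$ is \emph{$Y$-feasible} if $Y\cap\bigcap_{l\in\sigma}H_l\neq\emptyset$, and we then denote by $p_\sigma$ the point of this intersection closest to $0$. A feasible set $\alpha$ is \emph{$Y$-basic} if $p_\alpha\in\partial H_l$ for all $l\in\alpha$. We set
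\[
J_\alpha=\{l\in I\,;\ p_\alpha\in\Int H_l\},\qquad k(\alpha)=|J_\alpha|,\qquad k^*(\alpha)=n-1-|\alpha|-k(\alpha).
\]
As in Section~\ref{sec:index}, the intervals $[\alpha,\alpha\cup J_\alpha]$ partition the feasible sets. This gives the polynomial identity
\begin{equation}\label{eq:gen}
P_Y(t):=\sum_{\sigma\ Y\text{-feasible}}(t-1)^{|\sigma|}=\sum_{\alpha\ Y\text{-basic}}(t-1)^{|\alpha|}\,t^{k(\alpha)} .
\end{equation}

By (G1), a point lies on at most $d$ of the hyperplanes $\partial H_l$, so $|\alpha|\le d$. If $|\alpha|=d$, then $p_\alpha$ is a circumcenter of $d+1$ points. Consequently, no $Z_t$-basic set has size $d$. Likewise, a $Z$-basic set of size $d$ has $p_\alpha\in\Int Z$, so it is $\R^d$-basic with the same depth.

If $\tau\ni i$ is critical for $Z$, then $\alpha=\tau\setminus\{i\}$ is $Z$-basic, with the same depth and codepth. Indeed, the center of $B_\tau$ has norm $R_\tau$ and lies in $Z\cap\bigcap_{l\in\alpha}\partial H_l$, while every $y\in Z\cap\bigcap_{l\in\alpha}H_l$ satisfies $|y|=\max_{l\in\tau}|y-x_l|\ge R_\tau$. It is thus enough to count basic sets.

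\emph{Step 2: sampling.} We claim that, for every window $Y$,
\begin{equation}\label{eq:cumul}
\#\{\alpha\ Y\text{-basic}\,;\ |\alpha|=j,\ \bar k(\alpha)<\ell\}\lesssim A\ell^j .
\end{equation}
Let $S\subseteq I$ contain each index independently with probability $q=1/(2\ell)$.

If $k^*(\alpha)<\ell$, the event $S\in[\alpha,\alpha\cup J_\alpha]$ has probability at least $q^j(1-q)^\ell\ge q^j/2$. These events are disjoint, which proves the claim for $k^*$.

If $k(\alpha)<\ell$, consider the event that $\{l\in S\,;\ p_\alpha\in H_l\}=\alpha$. Its probability is at least $q^j(1-q)^{\ell+d}\gtrsim\ell^{-j}$. On this event, $p_\alpha$ belongs to the Voronoi cell $\{y\,;\ |y|\le|y-x_l|\text{ for all }l\in S\}$, and $\alpha$ is the set of constraints active at $p_\alpha$. Different sets $\alpha$ thus give different faces of the cell. By Theorem~\ref{thm:ubt}, the expected number of faces is $\lesssim\E(1+|S|)^{\lfloor d/2\rfloor}\lesssim(n/\ell)^{\lfloor d/2\rfloor}$. This proves \eqref{eq:cumul}, and hence (i).

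\emph{Step 3: an Euler relation.} For $\sigma\subseteq I$, let $U_\sigma=\{y\,;\ \langle x_l,y\rangle>0\text{ for all }l\in\sigma\}$. This open convex cone contains $\bigcap_{l\in\sigma}H_l$, and all large multiples of any of its points lie in this intersection. Therefore:
\begin{itemize}
\item $\sigma$ is $\R^d$-feasible if and only if $U_\sigma\ne\emptyset$;
\item $\sigma$ is $Z_0$-feasible if and only if $U_\sigma$ meets $\{y_d=0\}$;
\item for a large integer $N$, $\sigma$ is $Z_{\pm N}$-feasible if and only if $U_\sigma$ meets $\{\pm y_d>0\}$.
\end{itemize}
A non-empty open convex set either meets all three of these sets, or lies in one of the two open half-spaces. Hence
\[
P_{\R^d}=P_{Z_N}+P_{Z_{-N}}-P_{Z_0}.
\]
Let $b_k$ be the number of $\R^d$-basic sets of size $d$ and depth $k$. Inserting \eqref{eq:gen} and dividing by $(t-1)^d$, we get
\begin{equation}\label{eq:rational}
\sum_kb_kt^k=\sum_\alpha\pm\frac{t^{k(\alpha)}}{(t-1)^{d-|\alpha|}},
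\end{equation}
where $\alpha$ runs over the basic sets of size at most $d-1$ of the four windows.

\emph{Step 4: extracting one coefficient.} Suppose $k<\ell$, and expand \eqref{eq:rational} at $t=0$. A set $\alpha$ of size $j$ contributes to the coefficient of $t^k$ only if $s=k-k(\alpha)\ge0$. Its contribution has modulus $\binom{s+d-j-1}{d-j-1}\le(s+1)^{d-j-1}\le\ell^{d-j-1}$.

Suppose instead that $n-1-d-k<\ell$, and expand at $t=\infty$. Now $\alpha$ contributes only if $s=(n-1-d-k)-k^*(\alpha)\ge0$, and the modulus is given by the same binomial coefficient.

In both cases, only the sets with $\bar k(\alpha)<\ell$ contribute. By \eqref{eq:cumul}, we get $b_k\lesssim\sum_{j<d}A\ell^j\ell^{d-j-1}\lesssim A\ell^{d-1}$, which is (ii).
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:fixed}}
For $0<u<1$, consider the primitives
\[
K_u(m)=\begin{cases}(-1)^{d+1}\big((u-m)_+^d-u^d\big)&\text{if }u\le1/2,\\ (m-u)_+^d&\text{if }u>1/2.\end{cases}
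\]
They satisfy $K_u(0)=0$ and $K_u^{(d+1)}=d!\,\delta_u$. We first show that the transform with primitive $K_u$ has Lipschitz constant $\lesssim\omega_d(u)$ in any window.

Fix $n$, and set $h=1/n$, $v=\min(u,1-u)$, $\ell=\lceil vn\rceil$ and $\delta=\min(h,v)$. Note that $\delta\ell\le2v$. On $[0,1]$, we have $|K_u^{(j)}|\lesssim v^{d-j}$ for $0\le j\le d$. Using the derivatives when $h\le v$, and the bound $|K_u|\le v^d$ otherwise, we obtain
\[
|\Delta_h^{j+1}K_u|\lesssim\delta^{j+1}v^{d-j-1}\quad(0\le j<d),\qquad\text{and hence}\qquad|\Delta_h^{d+1}K_u|\lesssim\delta^d .
\]
Let $\tau$ be a critical set of size $j+1$ and depth $k$ such that $\Delta_h^{j+1}K_u(kh)\neq0$.
\begin{itemize}
\item If $u\le1/2$, then $kh<u$, so $k(\tau)<\ell$.
\item If $u>1/2$, then $(k+j+1)h>u$, so $k^*(\tau)<\ell$.
\item If $j=d$, then $kh<u<(k+d+1)h$, which leaves at most $d+1$ values of $k$.
\end{itemize}
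We apply Proposition~\ref{prop:count}, with $A\le v^{-\lfloor d/2\rfloor}$ if $u\le1/2$ and $A=1$ if $u>1/2$:
\[
\sum_{\tau\ni i\text{ critical}}\big|\Delta_h^{|\tau|}K_u(h|J_\tau|)\big|
\lesssim A\Big(\sum_{j<d}\ell^j\delta^{j+1}v^{d-j-1}+\ell^{d-1}\delta^d\Big)
\lesssim A\,\delta\,v^{d-1}\lesssim h\,\omega_d(u).
\]
Proposition~\ref{prop:upper} gives the announced Lipschitz constant.

Now let $[\kappa]_d<\infty$. Since $\sup|K_u|\lesssim\omega_d(u)$, the function
\[
Q=K-\frac1{d!}\int_{(0,1)}K_u\dd\kappa^{(d)}(u)
\]
is well defined and continuous on $[0,1]$, with $\sup|Q|\lesssim\|\kappa\|_{L^1(0,1)}+[\kappa]_d$. We have $Q(0)=0$ and $Q^{(d+1)}=0$, so $Q$ is a polynomial of degree at most $d$, and its transform is controlled by Example~\ref{ex:poly}. By \eqref{eq:cech}, the transform of a data set depends linearly on finitely many values of the primitive. The upper bound thus follows by integrating in $u$ against $|\kappa^{(d)}|$. \qed

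\subsection{Proof of the lower bound in Theorem~\ref{thm:fixed}}
We use configurations that combine the radial sets of \cite{EGS24} with short arcs of the kind used in \cite{EP23}. Let $d=2p+s$ with integers $p,s\ge0$, and let $L\ge2$. Define $N_{p,s}$ by
\[
\sum_kN_{p,s}(k)\,t^k=\Big(\sum_{l=0}^{L-2}(L-1-l)\,t^l\Big)^p\Big(\sum_{l=0}^{L-1}t^l\Big)^s .
\]

\begin{lem}\label{lem:config}
Let $h=1/n$, and let $k_0$ be an integer with $0\le k_0\le n-1-(p+s)L$. Then
\[
\sum_kN_{p,s}(k)\,\big|\Delta_h^{d+1}K\big((k_0+k)h\big)\big|\le(d+1)\,\Lambda_d(\kappa)\,h .
\]
\end{lem}

We first deduce the lower bound from the lemma. Let $n$ be large and $L=\lfloor n/(2d)\rfloor$. We cover the indices $0\le k\le n-1-d$ by three ranges.

\emph{Small depths.} Take $p=\lfloor d/2\rfloor$ and $k_0=0$, so that $p+s=\lceil d/2\rceil$. For $k\le L/4$,
\[
N_{p,s}(k)\ge(L/2)^p\binom{k+p+s-1}{p+s-1}\gtrsim n^{d-1}\omega_d(kh).
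\]

\emph{Large depths.} Take $(p,s)=(0,d)$. The sequence $N_{0,d}$ is symmetric and unimodal on $[0,d(L-1)]$, and $N_{0,d}(e)=\binom{e+d-1}{d-1}$ for $e<L$. For $k_0=n-1-dL$ and $0\le e\le L/4$, the index $k=n-1-d-e$ thus appears in the lemma with a coefficient $\gtrsim(e+d+1)^{d-1}\ge n^{d-1}\omega_d(kh)$.

\emph{Intermediate depths.} We have $N_{0,d}\gtrsim n^{d-1}$ on $[L/4,\,d(L-1)-L/4]$. A number $\lesssim1$ of translates of this interval by admissible values of $k_0$ covers the remaining indices.

Adding these inequalities gives
\[
n^d\sum_{k=0}^{n-1-d}\omega_d(kh)\,\big|\Delta_h^{d+1}K(kh)\big|\lesssim\Lambda_d(\kappa).
\]
For $\psi\in C_c^\infty(0,1)$, summation by parts shows that $n^d\sum_k\psi(kh)\Delta_h^{d+1}K(kh)$ tends to $(-1)^{d+1}\int K\psi^{(d+1)}=\langle\kappa^{(d)},\psi\rangle$. Hence $|\langle\kappa^{(d)},\psi\rangle|\lesssim\Lambda_d(\kappa)\sup|\psi/\omega_d|$. By the Riesz representation theorem, $[\kappa]_d\lesssim\Lambda_d(\kappa)$. \qed

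\begin{proof}[Proof of Lemma~\ref{lem:config}]
Let $g=p+s+1$ and $\gamma=(1-1/g)/2$, and write $\R^d=\R^{g-1}\oplus\R^p$. Let $v_0,\dots,v_{g-1}$ be unit vectors forming a regular simplex centered at the origin of $\R^{g-1}$, and let $e_1,\dots,e_p$ be an orthonormal basis of $\R^p$. For $\eps>0$ and $1\le l\le L$, set
\[
x_{a,l}=\begin{cases}(1-\gamma\eps^2l^2)\,v_a+\eps l\,e_a&\text{if }1\le a\le p\quad\text{(arcs)},\\ (1+\eps l)\,v_a&\text{if }p<a<g\quad\text{(segments)}.\end{cases}
\]
Give weight $h$ to these points and to $v_0$. Put weight $k_0h$ at the origin and the remaining weight at $10v_0$, omitting points of weight zero.

Let $\tau$ consist of $v_0$, of two points $x_{a,i_a},x_{a,j_a}$ with $i_a<j_a$ on each arc, and of one point $x_{a,i_a}$ on each segment. Then $|\tau|=d+1$. We look for its circumsphere in the form
\[
\Pi(y):=|y|^2-2\langle y,z+\eps\zeta\rangle-\rho=0,\qquad z\in\R^{g-1},\ \zeta\in\R^p,\ \rho\in\R .
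\]
On an arc, we have
\begin{equation}\label{eq:power}
\frac{\Pi(x_{a,l})-\Pi(x_{a,i})}{\eps^2(l-i)}=(l+i)\Big(\frac1g+2\gamma\langle v_a,z\rangle\Big)-2\zeta_a+O(\eps^2).
\end{equation}
We write the condition $\Pi|_\tau=0$ as the vanishing of $\Pi$ at $v_0$ and at the points $x_{a,i_a}$, together with the vanishing of \eqref{eq:power} for $(i,l)=(i_a,j_a)$. As $\eps\to0$, this linear system in $(z,\zeta,\rho)$ tends to the invertible system
\[
2\langle v_a,z\rangle+\rho=1\quad(0\le a<g),\qquad 2\zeta_a=(i_a+j_a)\Big(\frac1g+2\gamma\langle v_a,z\rangle\Big)\quad(1\le a\le p).
\]
Hence $z\to0$, $\rho\to1$ and $\zeta_a\to(i_a+j_a)/(2g)$. It follows that
\[
\eps^{-2}\Pi(x_{a,l})\to(l-i_a)(l-j_a)/g\ \text{ on arcs},\qquad\eps^{-1}\Pi(x_{a,l})\to2(l-i_a)\ \text{ on segments}.
\]
For small $\eps$, no other point lies on the sphere. The origin is inside and $10v_0$ is outside. The enclosed weight is $(k_0+k)h$, where
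\[
k=\sum_{a\le p}(j_a-i_a-1)+\sum_{a>p}(i_a-1).
\]
Exactly $N_{p,s}(k)$ choices of $\tau$ give the value $k$.

To find the barycentric coordinates of the center, divide the $\R^p$-coordinates by $\eps$. The points of $\tau$ then tend to affinely independent points: $v_a+i_ae_a$ and $v_a+j_ae_a$ for the arcs, and $v_a$ for the other values of $a$. The center tends to $\sum_{a=1}^p(i_a+j_a)e_a/(2g)$. Since $\sum_av_a=0$, the barycentric coordinates tend to $1/(2g)$ at the points of the arcs and to $1/g$ at the others.

So $\tau$ is non-degenerate for small $\eps$. We apply Proposition~\ref{prop:lower} to the point $v_0$ and the direction $v_0$, let $\eps\to0$, and use $g\le d+1$.
\end{proof}

\section{Dimension-free stability}\label{sec:free}
\subsection{Proof of Theorem~\ref{thm:free}}
Let $\kappa\in A^+$. By \eqref{eq:moment},
\begin{equation}\label{eq:series}
\T_\kappa[\mu](r)=\sum_{j\ge1}\frac{c_{j-1}}j\,\PP\big(R(X_1,\dots,X_j)\le r\big).
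\end{equation}
The term $j=1$ does not depend on $\mu$. For $j\ge2$, Lemma~\ref{lem:gradR} improves the constant in \eqref{eq:coupling} to $j/2$. Hence $\Lambda_d(\kappa)\le\frac12\sum_{j\ge1}|c_j|$ for all $d$.

Conversely, suppose that $\Lambda=\sup_d\Lambda_d(\kappa)<\infty$. Let $e_0,\dots,e_n$ be an orthonormal basis of $\R^{n+1}$, and let $D>1$ and $0<w<1$. Put weight $w$ at $x_0=De_0$ and weight $h=(1-w)/n$ at each of $e_1,\dots,e_n$.

Let $\tau$ consist of $x_0$ and of $j\ge1$ other points. These $j$ points have a barycenter $c$ and lie at a common distance $\varrho<1$ from it. The circumcenter of $\tau$ is
\[
y_\tau=c+\lambda(x_0-c),\qquad\lambda=\frac12\Big(1-\frac{\varrho^2}{|x_0-c|^2}\Big)\in(0,1).
\]
Every remaining point $e_l$ satisfies $|e_l-y_\tau|^2-R_\tau^2=2(1-\lambda)/j>0$. So $\tau$ is non-degenerate and $J_\tau=\emptyset$. We apply Proposition~\ref{prop:lower} to $x_0$ and $v=e_0$, and let $D\to\infty$:
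\begin{equation}\label{eq:bern}
\sum_{j=1}^n\binom nj\big|\Delta_h^j\Delta_wK(0)\big|\le2\Lambda w .
\end{equation}

Let $\mathcal A$ be the set of all $\sum_{j\ge0}c_jm^j\in A^+$ with $\sum_{j\ge1}|c_j|\le2\Lambda$. Its elements with $c_0=0$ form a compact subset of $L^1(0,1)$, because $\|m^j\|_{L^1(0,1)}\to0$. Hence $\mathcal A$ is closed in $L^1(0,1)$.

The function $\kappa_w(m)=w^{-1}\Delta_wK((1-w)m)$ is continuous on $[0,1]$. Its $n$-th Bernstein polynomial is $\sum_j\binom nj\Delta_{1/n}^j\kappa_w(0)\,m^j$, which belongs to $\mathcal A$ by \eqref{eq:bern}. Letting $n\to\infty$, we get $\kappa_w\in\mathcal A$. Finally, $\kappa_w\to\kappa$ in $L^1(0,1)$ as $w\to0$, so $\kappa\in\mathcal A$. \qed

\subsection{Subdivision-Rips filtration}
Let $\mu$ be a data set in an arbitrary metric space. Following \cite{She12,BL24}, let $S_{r,m}(\mu)$ be the order complex of the poset of subsets of its support with diameter at most $r$ and mass at least $m$. Set $\T_\kappa^{\mathrm{Rips}}[\mu](r)=\int_0^1\kappa(m)\chi(S_{r,m}(\mu))\dd m$.

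\begin{prop}
Let $\kappa\in A^+$, and let $\mu,\nu$ be data sets in the same metric space. Then
\[
\big\|\T_\kappa^{\mathrm{Rips}}[\mu]-\T_\kappa^{\mathrm{Rips}}[\nu]\big\|_1\le\sum_{j\ge1}|c_j|\cdot W_1(\mu,\nu).
\]
\end{prop}
\begin{proof}
Take the points $x_i$ distinct. In the barycentric subdivision of the Rips complex at scale $r$, let $D_i$ be the order complex of the faces containing $x_i$. Then $S_{r,m}(\mu)=\{\sum_iw_i\one_{D_i}\ge m\}$. Moreover, $\bigcap_{i\in\sigma}D_i$ is a cone if $\sigma$ is a face, and is empty otherwise. So \eqref{eq:moment} and \eqref{eq:series} hold with the diameter in place of $R$. The diameter is $1$-Lipschitz in each point, and we conclude as in \eqref{eq:coupling}.
\end{proof}

\section{Instability of Betti numbers}\label{sec:betti}
In this section, we prove Theorem~\ref{thm:betti}. Let $q\in\{2,\dots,d\}$ be the least integer such that $\psi=\kappa_{q-1}-(-1)^{q-1}\kappa_0$ is not identically zero. Choose $0<a<b<1$ such that $\psi$ has no zero on $[a,b]$.

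If $\mu$ is supported in $\R^q\subseteq\R^d$, moving points orthogonally towards $\R^q$ is a deformation retraction of $M_{r,m}(\mu)$ onto its intersection with $\R^q$. We may thus work in $\R^q$, where $\beta_j=0$ for $j\ge q$ and
\begin{equation}\label{eq:split}
\mathrm S[\mu](r)=\T_{\kappa_0}[\mu](r)+\int_0^1\psi(m)\,\beta_{q-1}\big(M_{r,m}(\mu)\big)\dd m .
\end{equation}

\paragraph{The data sets.}
Let $v_0,\dots,v_q$ be unit vectors forming a regular simplex centered at $0$. For $(y,r)$ near $(0,1)$, set
\[
u_i(y,r)=\langle y,v_i\rangle+\sqrt{r^2-|y|^2+\langle y,v_i\rangle^2}-1 .
\]
For $t\ge0$, we have $y\in B((1+t)v_i,r)$ if and only if $t\le u_i(y,r)$. The differential of $u=(u_0,\dots,u_q)$ at $(0,1)$ is the invertible map $(y,r)\mapsto(\langle y,v_i\rangle+r)_i$. So $u$ has a local inverse $u\mapsto(y(u),\rho(u))$, with $\partial_i\rho(0)=1/(q+1)$. Choose $0<\eps_0\le0.1$ so that, in a neighborhood of $[0,\eps_0]^{q+1}$, this inverse is defined and satisfies
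\[
\partial_i\rho\ge c:=\frac1{2q+2},\qquad|y|<\rho,\qquad0.9\le\rho\le1.1 .
\]
For $L\ge1$, set $\eps=\eps_0/L$ and $h=(b-a)/((q+1)L)$. The data set $\mu_L$ has weight $a$ at $0$, weight $1-b$ at $10v_0$, and weight $h$ at each of the \emph{light} points $(1+\eps l)v_i$, for $0\le i\le q$ and $1\le l\le L$. We only consider $r\in[0.9,1.1]$.

\paragraph{The first term of \eqref{eq:split}.}
We use the last expression in \eqref{eq:nerve}. There are $O(L^j)$ sets $\alpha$ with $j$ light points, and $j\le q$. Since $\kappa_0$ is continuous, the corresponding terms are $O(1)$ for $j=0$, $O(h)$ for $j=1$, and $o(h)$ for $j\ge2$. Hence $\T_{\kappa_0}[\mu_L](r)=o(L^{q-1})$, uniformly in $r$.

\paragraph{The second term of \eqref{eq:split}.}
The ball around $10v_0$ is disjoint from the others, so it does not affect $\beta_{q-1}$ and we discard it. What remains of $M_{r,m}$ is empty for $m>b$.

For $m\le a$, it is the union of $B(0,r)$ and of intersections of balls around light points. This union is star-shaped. Indeed, a line through $0$ that meets the ball around a light point $x$ does so in a segment $[s_-,s_+]$ with $s_-s_+=|x|^2-r^2<r^2$, so $s_+>r$ forces $s_-<r$. Thus $\beta_{q-1}$ vanishes unless $a<m\le b$.

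Now fix $l=(l_0,\dots,l_q)\in\{1,\dots,L\}^{q+1}$ and $r\in(\rho(\eps l)-c\eps,\rho(\eps l))$. Let
\[
O_l=\big\{y(u)\,;\ \rho(u)=r\ \text{ and }\ \eps(l_i-1)<u_i<\eps l_i\ \text{ for all }i\big\}.
\]
This is a bounded open subset of $\R^q$. It is non-empty, by the intermediate value theorem on the diagonal of the cube $\prod_i[\eps(l_i-1),\eps l_i]$. On the lower faces of this cube, $\rho\le\rho(\eps l)-c\eps<r$. So at a point of $\partial O_l$ we have $u_i>\eps(l_i-1)$ for all $i$, and $u_i=\eps l_i$ for some $i$. Setting $m_l=a+h\sum_i(l_i-1)$, we get
\[
f_{\mu_L,r}=m_l\ \text{ on }O_l,\qquad f_{\mu_L,r}\ge m_l+h\ \text{ on }\partial O_l .
\]
For $m\in(m_l,m_l+h]\subseteq(a,b]$, the set $O_l$ therefore contains a bounded component of $\R^q\setminus M_{r,m}$. For a given $r$, the sets $O_l$ are disjoint. By Alexander duality,
\[
\int_{0.9}^{1.1}\int_a^b\beta_{q-1}\big(M_{r,m}(\mu_L)\big)\dd m\dd r\ \ge\ L^{q+1}\,c\,\eps\,h\ =\ \frac{c\,\eps_0(b-a)}{q+1}\,L^{q-1}.
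\]
On $[a,b]$, the function $\psi$ has constant sign and is bounded away from zero. By \eqref{eq:split}, $\int_{0.9}^{1.1}|\mathrm S[\mu_L]|\dd r\to\infty$. As $\mathrm S[\delta_0]$ is constant, the theorem follows. \qed

\section{Random samples and inference}\label{sec:stat}
Data sets are $W_1$-dense in the space $\mathcal P_1$ of probability measures on $\R^d$ with a finite first moment. For a stable kernel, $\T_\kappa$ thus extends uniquely to a Lipschitz map from $\mathcal P_1$ to $K(1)+L^1(0,\infty)$. We keep the same notation for it. For $\kappa\in A^+$, it is still given by \eqref{eq:series}, since \eqref{eq:coupling} applies to the terms of this series on all of $\mathcal P_1$.

\begin{rk}
The extension is in general not the transform of the multicover filtration of the limit measure. For $\kappa=1$, it is the constant $1$. For the uniform measure on $[0,1]$ and $r<1/2$, however, $\int_0^1\chi(M_{r,m})\dd m=2r$. Proposition~\ref{prop:inference} shows that the extension does retain topological information.
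\end{rk}

\subsection{Empirical measures}
Let $\mu_n$ be the empirical measure of $n$ independent points $X_i$ with law $\mu\in\mathcal P_1$. For $d\ge3$, the distance $W_1(\mu_n,\mu)$ can be of order $n^{-1/d}$, but the transforms converge faster.

\begin{prop}
Let $E_n(r)=\big(\E\,|\T_\kappa[\mu_n](r)-\T_\kappa[\mu](r)|^2\big)^{1/2}$. For almost every $r$:
\begin{enumerate}
\item if $\kappa\in A^+$, then $E_n(r)\le2n^{-1/2}\sum_{j\ge0}|c_j|$;
\item if $\kappa\in C^d[0,1]$, then $E_n(r)\lesssim n^{-1/2}\|\kappa\|_{C^d}$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the Efron-Stein inequality: a function of $n$ independent variables that changes by at most $c$ when one of them changes has variance at most $nc^2/2$.

(i) Let $K=m^j$. By \eqref{eq:moment}, changing one point changes $\T_\kappa[\mu_n](r)$ by at most $j/n$. The bias is at most the probability that $j$ random indices are not distinct, which is at most $\min(1,j^2/n)\le j/\sqrt n$. So $E_n(r)\le2j/\sqrt n$, and we sum over $j$ in \eqref{eq:series}.

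(ii) If the total weight is at most $1$, then $\sum_{|\alpha|=j}\prod_{i\in\alpha}w_i\le1/j!$. Hence \eqref{eq:nerve} gives
\begin{equation}\label{eq:sup}
\Big|\int_CH(f)\dd\chi\Big|\le\sum_{j=0}^d\frac{\sup|H^{(j)}|}{j!} .
\end{equation}
Let $h=1/n$, and let $f$ be $f_{\mu_n,r}$ with the term of $X_i$ removed. This removal changes the Euler integral by $\int_{B(X_i,r)}\Delta_hK(f)\dd\chi$, which is $\lesssim h\|\kappa\|_{C^d}$ by \eqref{eq:sup}. This bounds the variance.

By \eqref{eq:cech} and \eqref{eq:moment}, the mean of $\T_\kappa[\mu_n]$ is the transform of $\mu$ whose primitive is the Bernstein polynomial $K_n=\sum_j\binom nj\Delta_h^jK(0)\,m^j$. The bound \eqref{eq:sup} passes to $L^1$ limits, so the bias is $\lesssim\|K_n-K\|_{C^d}$ for almost every $r$. For $j\le d\le n$, we have $K_n^{(j)}(m)=\frac{n!}{(n-j)!}\E\,\Delta_h^jK(hS)$, where $S$ is binomial with parameters $n-j$ and $m$. Since $\E|hS-m|\lesssim n^{-1/2}$, this yields $\|K_n-K\|_{C^d}\lesssim n^{-1/2}\|\kappa\|_{C^d}$. For $n<d$, this bound is immediate.
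\end{proof}

\subsection{Recovering the Euler characteristic}
Let $X\subseteq\R^d$ be a closed smooth submanifold with reach $\varrho$, and let $r_X=\sqrt{3/5}\,\varrho$. We use \cite[Prop.~3.1]{NSW08}: if $r<r_X$ and every point of $X$ is at distance less than $r/2$ from a finite set $P\subseteq X$, then the union of the open balls of radius $r$ around $P$ deformation retracts onto $X$.

\begin{prop}\label{prop:inference}
Let $\mu$ be a probability measure on $X$ such that $\mu(B(x,\delta))\ge m_0>0$ for all $x\in X$, where $2\delta<r_X$. Let $\kappa$ be stable in $\R^d$, zero on $(m_0,1)$ and of integral $1$. Then, for every $\nu\in\mathcal P_1$,
\[
\int_{2\delta}^{r_X}\big|\T_\kappa[\nu](r)-\chi(X)\big|\dd r\le\Lambda_d(\kappa)\,W_1(\mu,\nu).
\]
\end{prop}
\begin{proof}
It suffices to show that $\T_\kappa[\mu]=\chi(X)$ almost everywhere on $(2\delta,r_X)$. Let $\mu'=\sum_iw_i\delta_{x_i}$ be a data set on $X$ obtained from $\mu$ by moving mass by less than $\eps$. For a set of indices $D$, let
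\[
a_D=\sum_{J\supseteq D}(-1)^{|J\setminus D|}\big(1-K(w(J))\big),\qquad U_D=\bigcup_{i\notin D}B(x_i,r).
\]
By M\"obius inversion, $1-K(w(J))=\sum_{D\supseteq J}a_D$ for every $J$. Hence $\sum_Da_D=1$ and $K(f_{\mu',r})=\sum_Da_D\one_{U_D}$.

Since $K=1$ on $[m_0,1]$, we have $a_D=0$ unless $w(D)<m_0$. In that case, every point of $X$ is at distance less than $\delta+\eps$ from some $x_i$ with $i\notin D$. Open and closed balls have the same nerve for all but finitely many $r$, so $\chi(U_D)=\chi(X)$ for almost every $r\in(2\delta+2\eps,r_X)$. For these $r$, we get $\T_\kappa[\mu'](r)=\chi(X)$. We conclude by letting $\eps\to0$.
\end{proof}

\begin{thebibliography}{BGMP14}
\bibitem[BE17]{BE17} U. Bauer and H. Edelsbrunner. The Morse theory of \v Cech and Delaunay complexes. \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem[Ber23]{Ber23} N. Berkouk. Persistence and the sheaf-function correspondence. \emph{Forum Math. Sigma} 11 (2023).
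\bibitem[BGMP14]{BGMP14} A. Blumberg, I. Gal, M. Mandell and M. Pancia. Robust statistics, hypothesis testing, and confidence intervals for persistent homology on metric measure spaces. \emph{Found. Comput. Math.} 14 (2014).
\bibitem[BL24]{BL24} A. Blumberg and M. Lesnick. Stability of 2-parameter persistent homology. \emph{Found. Comput. Math.} 24 (2024).
\bibitem[Cha+15]{Cha15} F. Chazal, B. Fasy, F. Lecci, B. Michel, A. Rinaldo and L. Wasserman. Subsampling methods for persistent homology. \emph{Proc. ICML} (2015).
\bibitem[Cla93]{Cla93} K. Clarkson. A bound on local minima of arrangements that implies the upper bound theorem. \emph{Discrete Comput. Geom.} 10 (1993).
\bibitem[CS89]{CS89} K. Clarkson and P. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4 (1989).
\bibitem[CGR12]{CGR12} J. Curry, R. Ghrist and M. Robinson. Euler calculus with applications to signals and sensing. \emph{Proc. Sympos. Appl. Math.} 70 (2012).
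\bibitem[DG23]{DG23} P. D{\l}otko and D. Gurnari. Euler characteristic curves and profiles: a stable shape invariant for big data problems. \emph{GigaScience} 12 (2023).
\bibitem[EGS24]{EGS24} H. Edelsbrunner, A. Garber and M. Saghafian. On spheres with $k$ points inside. arXiv:2410.21204.
\bibitem[ENO21]{ENO21} H. Edelsbrunner, A. Nikitenko and G. Osang. A step in the Delaunay mosaic of order $k$. \emph{J. Geom.} 112 (2021).
\bibitem[EO21]{EO21} H. Edelsbrunner and G. Osang. The multi-cover persistence of Euclidean balls. \emph{Discrete Comput. Geom.} 65 (2021).
\bibitem[EP23]{EP23} H. Edelsbrunner and J. Pach. Maximum Betti numbers of \v Cech complexes. arXiv:2310.14801.
\bibitem[GW01]{GW01} B. G\"artner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} 25 (2001).
\bibitem[Geo+25]{Geo25} J. George, O. Lledo Osborn, E. Munch, M. Ridgley II and E. X. Wang. On the stability of the Euler characteristic transform for a perturbed embedding. arXiv:2506.19991.
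\bibitem[GH21]{GH21} D. Govc and R. Hepworth. Persistent magnitude. \emph{J. Pure Appl. Algebra} 225 (2021).
\bibitem[HL24]{HL24} O. Hacquard and V. Lebovici. Euler characteristic tools for topological data analysis. \emph{J. Mach. Learn. Res.} 25 (2024).
\bibitem[KMM26]{KMM26} K. Kawamura, S. Majhi and A. Mitra. The intersection Euler characteristic profile: Euler calculus and stability for topological interaction of ball unions. arXiv:2608.06180.
\bibitem[Leb21]{Leb21} V. Lebovici. Hybrid transforms of constructible functions. arXiv:2111.07829.
\bibitem[MB23]{MB23} L. Marsh and D. Beers. Stability and inference of the Euler characteristic transform. arXiv:2303.13200.
\bibitem[McM70]{McM70} P. McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17 (1970).
\bibitem[NSW08]{NSW08} P. Niyogi, S. Smale and S. Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.} 39 (2008).
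\bibitem[OS21]{OS21} S. Oudot and L. Scoccola. On the stability of multigraded Betti numbers and Hilbert functions. arXiv:2112.11901.
\bibitem[RB24]{RB24} Y. Reani and O. Bobrowski. Morse theory for the $k$-NN distance function. arXiv:2403.12792.
\bibitem[Sch91]{Sch91} P. Schapira. Operations on constructible functions. \emph{J. Pure Appl. Algebra} 72 (1991).
\bibitem[She12]{She12} D. Sheehy. A multicover nerve for geometric inference. \emph{Proc. CCCG} (2012).
\bibitem[Vir88]{Vir88} O. Viro. Some integral calculus based on Euler characteristic. In \emph{Topology and Geometry, Rohlin Seminar}, Springer (1988).
\bibitem[WW01]{WW01} U. Wagner and E. Welzl. A continuous analogue of the upper bound theorem. \emph{Discrete Comput. Geom.} 26 (2001).
\bibitem[Weg75]{Weg75} G. Wegner. $d$-collapsing and nerves of families of convex sets. \emph{Arch. Math.} 26 (1975).
\end{thebibliography}
\end{document}
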